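\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cube}{\kappa}

\begin{document}
\title{Kernelization through Taylor Embeddings:\\ A Dichotomy for Linear Kernels in Every Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lagerkvist and Wahlstr\"om proved that a constraint satisfaction problem (CSP) on $n$ variables has a kernel with $O(n)$ constraints if its language embeds into a finite-domain language with a Maltsev polymorphism. They asked whether the converse holds, and whether Taylor operations, which cover all tractable core languages, can take the place of Maltsev operations. We prove the converse for all relations with a Taylor polymorphism, in every arity and over every finite domain. For such a relation of arity $r$, one partial operation decides the matter. If the $r$-dimensional partial cube operation preserves the relation, then the relation embeds into a finite Maltsev algebra which depends only on the domain, and we obtain a linear kernel. Otherwise there are instances with $\Omega(n^{r/(r-1)})$ constraints, none of which is implied by the others. For NP-hard languages made up of such relations and having only projections as polymorphisms, this yields a dichotomy: either there is a kernel with $O(n)$ constraints, or there is none with $O(n^{r/(r-1)-\varepsilon})$ constraints unless NP $\subseteq$ co-NP/poly. The exponent is optimal for every $r$. Cubes of a smaller dimension $s$ give kernels with $O(n^{\lceil r/s\rceil})$ constraints. We do not settle the converse for relations without a Taylor polymorphism.
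\end{abstract}

\section{Introduction}
\label{sec:intro}
A {\em kernelization} shrinks an instance of a problem in polynomial time without changing the answer. For the constraint satisfaction problem over a finite language $\Gamma$ of arity at most $r$, written $\CSP(\Gamma)$, removing duplicates leaves $O(n^r)$ constraints on $n$ variables. Dell and van Melkebeek~\cite{DM} showed that for $r$-SAT, $r \geq 3$, the exponent cannot be lowered unless NP $\subseteq$ co-NP/poly. At the other extreme, 1-in-$r$-SAT has a kernel with $O(n)$ constraints~\cite{JP}. We call such a kernel {\em linear}.

The main theorem of Lagerkvist and Wahlstr\"om~\cite{LW} explains linear kernels algebraically. If $\Gamma$ is the restriction of a language with a Maltsev polymorphism over a larger finite domain, a {\em Maltsev embedding}, then the algorithm of Bulatov and Dalmau~\cite{BD} finds $O(n)$ constraints which imply all others. They conjectured, at least for Boolean languages, that Maltsev embeddings account for all NP-hard problems with linear kernels. They also asked what happens if the larger language is only required to have a {\em Taylor} polymorphism. For core languages this is exactly the condition under which the CSP is tractable, unless P $=$ NP~\cite{Bulatov,Zhuk}. This paper treats the two questions together.

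\textbf{Linear kernels and non-redundancy.}
Most later work on the conjecture is phrased in terms of the {\em non-redundancy} $\NRD(\Gamma,n)$ of Bessiere, Carbonnel and Katsirelos~\cite{BCK}. This is the largest number of constraints in an $n$-variable instance where no constraint follows from the rest. It also governs approximate sparsification~\cite{BG}. A Maltsev embedding over a finite domain gives $\NRD(\Gamma,n)=O(n)$, and the conjecture becomes the statement that nothing else does; see~\cite{Shrinking} for a recent account.

Binary relations were classified in~\cite{BCK}. Chen, Jansen and Pieterse~\cite{CJP} characterized linear kernels for Boolean languages which are symmetric or have arity at most three. Carbonnel~\cite{Carbonnel} described the languages with non-redundancy $\Theta(n^r)$ through partial polymorphisms. Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlstr\"om~\cite{Richness} extended this theory, realized every rational exponent $\geq 1$, and showed that Boolean Maltsev embeddings can be taken in Abelian groups. Their framework and its refinement~\cite{Shrinking} turn the failure of suitable partial operations into superlinear lower bounds. To obtain a classification one also needs the opposite step, which is to construct an embedding from the presence of these operations. We supply this step for all relations with a Taylor polymorphism.

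\textbf{Our results.}
The relevant partial operations are the {\em partial cube operations} $\cube_s$. The operation $\cube_2$ is the partial Maltsev operation used for the lower bound in~\cite{LW}. In Section~\ref{sec:linear} we prove our main result, Theorem~\ref{thm:embedding}:
\begin{quote}
{\em every $r$-ary relation over a finite domain which has a Taylor polymorphism and is preserved by $\cube_r$ has a Maltsev embedding over a finite domain.}
\end{quote}
Hence, the Maltsev operation in the kernelization theorem of~\cite{LW} can be replaced by any Taylor operation together with $\cube_r$. In Section~\ref{sec:poly} we show that a Taylor embedding preserved by $\cube_s$ gives a kernel with $O(n^{\lceil r/s\rceil})$ constraints.

In Section~\ref{sec:lower} we combine the main result with lower bounds. A finite language of arity at most $r$ whose relations each have a Taylor polymorphism has linear non-redundancy if and only if it has a Maltsev embedding, and its non-redundancy is $\Omega(n^{r/(r-1)})$ otherwise (Theorem~\ref{thm:nrd}). This covers every tractable core. Since the polymorphism may vary from one relation to the next, it also covers NP-hard languages, for which we prove the corresponding dichotomy for kernels (Theorem~\ref{thm:dichotomy}). The exponent $r/(r-1)$ is optimal in both statements.

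We do not prove the conjecture in full, and in particular not its Boolean case. As explained in Section~\ref{sec:conclusion}, neither the cube criterion nor the gap survives if the Taylor hypothesis is dropped.

The proof of the main result uses several established ideas. Minimizing a relation by coordinatewise maps while keeping a tuple outside it, and then studying connected components, comes from Zhuk's work on key relations~\cite{Key}, which is the closest earlier algebraic result. Zhuk finds linear equations on parts of a key relation, whereas we need an embedding of the whole of an arbitrary relation. Minimal retracts, and the comparison of polynomials which differ only in their constants, are in the spirit of tame congruence theory~\cite{HM}. Composing an operation with itself along a tree is standard in absorption theory~\cite{BK}.

\section{Preliminaries}
\label{sec:prel}
We first fix notation and state the known results which we use.

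\subsection{Operations and Relations}
Let $[r]=\{1,\ldots,r\}$. A {\em relation} of arity $r$ is a set $R\subseteq A_1\times\cdots\times A_r$, and it is {\em over} $D$ if every $A_i$ equals $D$. Domains are non-empty, and finite unless we say otherwise. We write $t[i]$ for the $i$th entry of a tuple $t$, and $\pr_I$ for the projection to a set $I$ of coordinates. A tuple in $(A_1\times\cdots\times A_r)\setminus R$ is {\em missing} from $R$.

A $p$-ary {\em vector operation} is a sequence $f=(f_1,\ldots,f_r)$ with $f_i:A_i^p\to A_i$. It acts on tuples by $f(t_1,\ldots,t_p)[i]=f_i(t_1[i],\ldots,t_p[i])$, and it {\em preserves} $R$ if it maps $R^p$ into $R$. It is {\em idempotent} if $f(t,\ldots,t)=t$ for all $t$. A unary vector operation preserving $R$ is an {\em endomorphism} of $R$. It is {\em bijective} if all its components are. By finiteness, a composition of endomorphisms is bijective if and only if each factor is, and a bijective endomorphism permutes $R$.

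A {\em Maltsev operation} satisfies $m(x,x,y)=m(y,x,x)=y$. A {\em weak near-unanimity operation} (WNU) is an idempotent operation of arity $p\geq2$ with
\[
w(x,y,\ldots,y)=w(y,x,y,\ldots,y)=\cdots=w(y,\ldots,y,x).
\]

\subsection{Constraint Satisfaction and Kernelization}
A {\em constraint language} $\Gamma$ is a set of relations over a domain $D$, where we assume $0,1\in D$. An instance of $\CSP(\Gamma)$ consists of $n$ variables and constraints $R(v_1,\ldots,v_r)$ with $R\in\Gamma$. A {\em solution} assigns values in $D$ to the variables so that each constraint receives a tuple of its relation. An instance is {\em non-redundant} if for each constraint some assignment violates it and satisfies all others. The largest number of constraints in such an instance is $\NRD(\Gamma,n)$.

A {\em kernel with $f(n)$ constraints} is a polynomial-time algorithm which maps an $n$-variable instance to an instance with at most $f(n)$ constraints, such that both or neither have a solution. Our upper bounds return a subset of the constraints with the same solutions. Our lower bounds hold for all kernels and rest on the following.

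\begin{theorem}[\cite{DM}]\label{thm:dm}
Let $k\geq3$ and $\varepsilon>0$. Unless NP $\subseteq$ co-NP/poly, no polynomial-time many-one reduction from $k$-SAT to any language maps all $N$-variable formulas to strings of length $O(N^{k-\varepsilon})$.
\end{theorem}

\subsection{Polymorphisms and Embeddings}
An operation $f$ on $D$ is a {\em polymorphism} of $\Gamma$ if $(f,\ldots,f)$ preserves every relation of $\Gamma$. If all polymorphisms of $\Gamma$ are projections, then every non-empty relation over $D$ has a {\em pp-definition} over $\Gamma$, that is, a definition using conjunction, equality and existential quantification. The converse also holds~\cite{BKKR,Geiger}.

Over a finite domain, having a Taylor polymorphism is equivalent to having a WNU polymorphism~\cite{MM}. We therefore use the following definition, which in addition allows a different operation in each coordinate.

\begin{definition}
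A relation is {\em Taylor} if it is preserved by a vector operation all of whose components are WNUs.
\end{definition}

A language is a {\em core} if its unary polymorphisms are permutations. A finite core whose CSP is not NP-hard has a WNU polymorphism~\cite{BJK,MM}, so all its relations are Taylor.

An {\em embedding}~\cite{LW} of $\Gamma$ over a set $E\supseteq D$, possibly infinite, assigns to each $r$-ary $R\in\Gamma$ a relation $\hat R\subseteq E^r$ with $\hat R\cap D^r=R$. We write $\hat\Gamma=\{\hat R\mid R\in\Gamma\}$. It is a {\em Maltsev embedding} if $\hat\Gamma$ has a Maltsev polymorphism, and a {\em Taylor embedding} if $E$ is finite and every $\hat R$ is Taylor. The next theorem is proved in~\cite{LW} for Boolean $D$, with the remark that the proof applies to every finite $D$.

\begin{theorem}[{\cite[Section 3.2]{LW}}]\label{thm:lw}
If $\Gamma$ has a Maltsev embedding over a finite set $E$, then every $n$-variable instance of $\CSP(\Gamma)$ has a subset of $O(|E|n)$ constraints with the same solutions. If $\Gamma$ is finite, then such a subset can be found in polynomial time.
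\end{theorem}

\subsection{Partial Cube Operations}
\begin{definition}
An {\em $s$-cube} is a family $(t_J)_{J\subseteq[s]}$ of $r$-tuples such that every coordinate $i\in[r]$ has a direction $\delta(i)\in[s]$ with
\[
t_J[i]=t_{J\cup\{\delta(i)\}}[i]\qquad\text{for all }J\subseteq[s].
\]
It {\em violates} $R$ if $t_\emptyset\notin R$ and $t_J\in R$ for all $J\neq\emptyset$. We say that $\cube_s$ {\em preserves} $R$ if no $s$-cube violates $R$.
\end{definition}

This is preservation by a partial operation in the usual sense. The operation $\cube_s$ has arguments $x_J$ for $\emptyset\neq J\subseteq[s]$. It is defined when some $j$ satisfies $x_J=x_{J\cup\{j\}}$ for all $J\neq\emptyset$, and then its value is $x_{\{j\}}$. The value is unambiguous, since two such directions $j,j'$ give $x_{\{j\}}=x_{\{j,j'\}}=x_{\{j'\}}$. These operations are not new. They arise as powers of the cube patterns in~\cite{Richness}, and their total versions are the strong cube terms of Opr\v{s}al~\cite{Oprsal}, from whom the second part of the next lemma is taken.

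\begin{lemma}\label{lem:cube}
If $\cube_{s+1}$ preserves $R$, then so does $\cube_s$. If $R$ has a Maltsev embedding, finite or not, then every $\cube_s$ preserves $R$.
\end{lemma}

\begin{proof}
A violating $s$-cube extends to a violating $(s+1)$-cube with the same directions by setting $t_{J\cup\{s+1\}}=t_{\{1\}}$ for all $J\subseteq[s]$.

Let $m$ be a Maltsev polymorphism of $\hat R$. It suffices to compose from $m$ an operation $q_s$ which agrees with $\cube_s$ wherever the latter is defined. Let $q_1$ be the identity. With $J$ ranging over the non-empty subsets of $[s-1]$, let
\[
q_s(x)=m\bigl(q_{s-1}((x_J)_J),\;q_{s-1}((x_{J\cup\{s\}})_J),\;x_{\{s\}}\bigr).
\]
If $x$ is invariant in a direction $j<s$, then the three arguments are $x_{\{j\}}$, $x_{\{j,s\}}$, $x_{\{s\}}$, the last two are equal, and the value is $x_{\{j\}}$. If $x$ is invariant in direction $s$, then the first two are equal and the value is $x_{\{s\}}$.
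\end{proof}

\section{Taylor Embeddings and Kernels of Linear Size}
\label{sec:linear}
We now prove a converse to the second part of Lemma~\ref{lem:cube} for Taylor relations. Section~\ref{sec:sep} shows that missing tuples can be handled one at a time. Section~\ref{sec:reduced} shrinks the relation around one missing tuple, and Section~\ref{sec:maltsev} shows that the WNU then yields a Maltsev operation. The kernel follows in Section~\ref{sec:kernel}.

\subsection{Separating a Missing Tuple}
\label{sec:sep}
\begin{definition}
Let $a$ be missing from $R\subseteq A_1\times\cdots\times A_r$. A {\em separator} for $(R,a)$ consists of a set $I\subseteq[r]$, finite sets $B_i$ with Maltsev operations $m_i$ and maps $h_i:A_i\to B_i$ for $i\in I$, and a relation $Q\subseteq\prod_{i\in I}B_i$ preserved by $(m_i)_{i\in I}$, such that
\[
(h_i(t[i]))_{i\in I}\in Q\ \text{ for all }t\in R,\qquad (h_i(a[i]))_{i\in I}\notin Q.
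\]
Its {\em size} is the largest $|B_i|$.
\end{definition}

The simplest separators come from conditions $h_i(t[i])=1$ or $h_i(t[i])=h_j(t[j])$, with maps into $\{0,1\}$, which hold on $R$ and fail on $a$. Here each $m_i$ is $x+y+z$ modulo $2$. We call these separators {\em elementary}.

\begin{lemma}\label{lem:sep}
For every finite $D$ and $q\geq|D|$ there are a finite set $E\supseteq D$ and a Maltsev operation $m$ on $E$ with the following property. If every tuple missing from $R\subseteq D^r$ has a separator of size at most $q$, then the closure $\hat R$ of $R$ under $m$ satisfies $\hat R\cap D^r=R$.
\end{lemma}

\begin{proof}
There are finitely many triples $(B,m',h)$ where $B\subseteq[q]$, $m'$ is a Maltsev operation on $B$, and $h:D\to B$. Let $E$ be the product of the sets $B$ over all these triples, and let $m$ act as $m'$ on each factor. Identify $d\in D$ with the element whose entry at $(B,m',h)$ is $h(d)$. This is injective because some $h$ is.

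Take a separator for a missing tuple $a$, where we may assume $B_i\subseteq[q]$. Let $\pi_i:E\to B_i$ be the projection to the factor $(B_i,m_i,h_i)$. The set of $t\in E^r$ with $(\pi_i(t[i]))_{i\in I}\in Q$ is closed under $m$, contains $R$, and does not contain $a$. Hence $a\notin\hat R$.
\end{proof}

Conversely, a Maltsev embedding over a finite domain is itself a separator for every missing tuple. It follows that a finite language has such an embedding as soon as each of its relations has one.

\begin{example}
The relation $R=\{(0,0,0),(0,1,1),(1,1,2)\}$ is preserved by $\min$, so it is Taylor. Its first two coordinates are functions of the third. Every missing tuple thus has an elementary separator, and by Lemmas~\ref{lem:sep} and~\ref{lem:cube} every $\cube_s$ preserves $R$. However, a Maltsev operation maps the three tuples to a tuple beginning with $(1,0)$. So our hypotheses do not give a Maltsev polymorphism, and the domain has to be enlarged.
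\end{example}

\subsection{Reduced Pairs}
\label{sec:reduced}
We call $(R,a)$ a {\em reduced pair} if $a$ is missing from $R$ and every non-bijective endomorphism maps $a$ into $R$. Since bijective endomorphisms permute $R$, every endomorphism $g$ of a reduced pair satisfies
\begin{equation}\label{eq:reduced}
g\text{ is bijective}\iff g(a)\notin R.
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $a$ be missing from a Taylor relation $R\subseteq\prod_iA_i$ preserved by $\cube_r$. Then there are sets $U_i\subseteq A_i$ and an endomorphism $g$ with $g_i(A_i)\subseteq U_i$, such that $R'=R\cap\prod_iU_i$, viewed as a relation on the sets $U_i$, is Taylor and preserved by $\cube_r$, and $(R',g(a))$ is reduced.
\end{lemma}

\begin{proof}
Say that a tuple {\em reaches} its images under endomorphisms of $R$. This is a preorder on a finite set. So $a$ reaches a missing tuple $a'$ such that every missing tuple reached by $a'$ also reaches $a'$. Among the endomorphisms fixing $a'$, choose $e$ so that $\sum_i|e_i(A_i)|$ is minimum. After replacing $e$ by a power we have $e\circ e=e$. Put $U_i=e_i(A_i)$. Then $e_i$ is the identity on $U_i$, and $e(R)=R'$. Let $g=e\circ g'$, where $g'$ is an endomorphism with $g'(a)=a'$.

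Let $f$ be an endomorphism of $R'$ with $f(a')\notin R'$. Then $f\circ e$ is an endomorphism of $R$ which maps $a'$ to a missing tuple. By the choice of $a'$, there is an endomorphism $h$ of $R$ such that $h\circ f\circ e$ fixes $a'$. By the choice of $e$ we have $\sum_i|h_i(f_i(U_i))|\geq\sum_i|U_i|$, so every $f_i$ is bijective. Thus $(R',a')$ is reduced.

If $w$ is a vector of WNUs preserving $R$, then the restriction of $e\circ w$ to the sets $U_i$ is a vector of WNUs preserving $R'$. Finally, a cube in $\prod_iU_i$ which violates $R'$ also violates $R$.
\end{proof}

Until the end of Section~\ref{sec:maltsev} we fix a reduced pair $(R,a)$, where $R\subseteq A_1\times\cdots\times A_r$ is preserved by $\cube_r$ and by a $p$-ary vector $w$ of WNUs. A coordinate $i$ is {\em rigid} if every endomorphism $g$ whose component $g_i$ is bijective is itself bijective. Let $I$ be the set of rigid coordinates. The next lemma lets us apply $\cube_r$ while ignoring all other coordinates.

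\begin{lemma}\label{lem:rigid}
There is no family of tuples $(t_J)_{J\subseteq I}$ such that
\begin{enumerate}
\item $t_\emptyset=\sigma(a)$ for a bijective endomorphism $\sigma$,
\item $t_J\in R$ for all $J\neq\emptyset$, and
\item $t_J[i]=t_{J\cup\{i\}}[i]$ for all $i\in I$ and $J\subseteq I$.
\end{enumerate}
In particular, $I\neq\emptyset$ and $\pr_I(a)\notin\pr_I(R)$.
\end{lemma}

\begin{proof}
For each $i\notin I$ there is a non-bijective endomorphism whose $i$th component is a permutation. A suitable power $g^i$ of it is still non-bijective and has the identity as its $i$th component. For $K\subseteq[r]\setminus I$, let $g^K$ be the composition of the maps $g^i$, $i\in K$, in increasing order of $i$, where $g^\emptyset$ is the identity. Given a family as in the statement, define
\[
T_{J\cup K}=g^K(t_J)\qquad(J\subseteq I,\ K\subseteq[r]\setminus I).
\]
This is an $r$-cube with $\delta(i)=i$. For $i\in I$ this follows from the third condition. For $i\notin I$ it holds because $g^K$ and $g^{K\cup\{i\}}$ have the same $i$th component.

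If $J\neq\emptyset$, then $T_{J\cup K}\in R$ by the second condition. If $J=\emptyset$, then $T_K=(g^K\circ\sigma)(a)$, which by~\eqref{eq:reduced} lies in $R$ exactly when $K\neq\emptyset$. So the cube violates $R$, a contradiction.

If $I$ were empty, then $t_\emptyset=a$ alone would be a forbidden family. If some $t\in R$ agreed with $a$ on $I$, then we could take $t_\emptyset=a$ and $t_J=t$ for $J\neq\emptyset$.
\end{proof}

\subsection{From Weak Near-Unanimity to Maltsev}
\label{sec:maltsev}
Call two tuples of $R$ {\em adjacent} if they agree in some rigid coordinate, and consider the connected components of $R$ under adjacency. For $i\in I$, distinct components have disjoint projections to $i$.

\begin{lemma}\label{lem:component}
Either $(R,a)$ has an elementary separator, or there is a component $C$ with $a[i]\in\pr_i(C)$ for every $i\in I$.
\end{lemma}

\begin{proof}
Fix $i\in I$. If $a[i]\notin\pr_i(R)$, then the indicator function of $\pr_i(R)$ gives an elementary separator. Otherwise let $C$ be the component with $a[i]\in\pr_i(C)$, and suppose that $a[j]\notin\pr_j(C)$ for some $j\in I$. Let $h_i$ and $h_j$ be the indicator functions of $\pr_i(C)$ and $\pr_j(C)$. For $t\in R$, both $h_i(t[i])$ and $h_j(t[j])$ tell whether $t\in C$, so they are equal. They differ on $a$.
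\end{proof}

In the next three lemmas we assume that such a component $C$ exists. We fix $b\in C$, and for each $i\in I$ a tuple $b_i\in C$ with $b_i[i]=a[i]$.

Let $f$ be an idempotent $k$-ary vector operation preserving $R$. For a set of positions $X\subseteq[k]$ and constants $c=(c_\ell)_{\ell\notin X}$ from $C$, let $f_{X,c}(x)$ be the value of $f$ with $x$ at the positions in $X$ and $c_\ell$ at each position $\ell\notin X$. Then $f_{X,c}$ is an endomorphism of $R$.

\begin{lemma}\label{lem:twins}
For $f$ and $X$ as above, the following hold.
\begin{enumerate}
\item The operation $f$ preserves $C$.
\item Whether $f_{X,c}$ is bijective does not depend on $c$.
\item If $f_{X,c}$ is not bijective, then $f_{X,c}(a)\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing one argument of $f$ by an adjacent tuple leaves some rigid coordinate of the value unchanged. Hence, for $c_1,\ldots,c_k\in C$, the tuple $f(c_1,\ldots,c_k)$ is connected to $f(b,\ldots,b)=b$. This proves the first claim.

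Likewise, replacing one constant by an adjacent tuple leaves the $i$th component of $f_{X,c}$ unchanged for some rigid $i$. That component determines whether $f_{X,c}$ is bijective. Since $C$ is connected, the second claim follows.

For the third, $f_{X,c}(a)\in R$ by~\eqref{eq:reduced}. For any $i\in I$ this tuple agrees with $f_{X,c}(b_i)\in C$ in coordinate $i$, so it lies in $C$.
\end{proof}

We say that $X$ is {\em invertible} for $f$ if $f_{X,c}$ is bijective. The set $[k]$ is invertible by idempotence, and $\emptyset$ is not, by~\eqref{eq:reduced}. The following lemma is the central step of the proof.

\begin{lemma}\label{lem:singleton}
Every one-element set of positions is invertible for $w$.
\end{lemma}

\begin{proof}
If all constants equal $b$, then the WNU identities show that all one-element sets define the same endomorphism. So suppose that none of them is invertible. Let $w^0(x)=x$, and let $w^{d+1}$ be $w$ applied to $p$ copies of $w^d$ on disjoint sets of variables. These operations are idempotent and preserve $R$.

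We claim that every invertible set for $w^d$ has at least $2^d$ elements. This is clear for $d=0$. Let $X$ be invertible for $w^{d+1}$, and let $X_1,\ldots,X_p$ be its parts in the $p$ copies of $w^d$. Let $g^\ell$ be the endomorphism obtained from $w^d$ and $X_\ell$ with all constants equal to $b$. By~\eqref{eq:reduced},
\[
v=w(g^1(a),\ldots,g^p(a))\notin R.
\]
Assume that at most one part is invertible, and choose $\ell$ so that no $X_j$ with $j\neq\ell$ is. Then $g^j(a)\in C$ for $j\neq\ell$, by Lemma~\ref{lem:twins}. Using these tuples as constants $c$, we get $v=(w_{\{\ell\},c}\circ g^\ell)(a)$. But $w_{\{\ell\},c}$ is not bijective, so $v\in R$, a contradiction. Hence at least two parts are invertible, and the claim follows by induction.

Now choose $d$ with $2^d\geq r$, and an inclusion-minimal invertible set $X$ for $w^d$. By the claim we can pick distinct positions $\ell_i\in X$ for $i\in I$. For $J\subseteq I$, let $t_J$ be the value of $w^d$ with $b_i$ at position $\ell_i$ for each $i\in J$, with $a$ at the other positions of $X$, and with $b$ outside $X$.

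Since $X$ is invertible, $t_\emptyset$ is the image of $a$ under a bijective endomorphism. For $J\neq\emptyset$, the positions holding $a$ form a proper subset of $X$, and all other positions hold tuples from $C$. So $t_J\in R$ by minimality and Lemma~\ref{lem:twins}. Finally, $t_J[i]=t_{J\cup\{i\}}[i]$ because $b_i[i]=a[i]$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\begin{lemma}\label{lem:maltsev}
The pair $(R,a)$ has a separator of size at most $\max_i|A_i|$.
\end{lemma}

\begin{proof}
Let $x\cdot y=w(x,y,b,\ldots,b)$. By Lemma~\ref{lem:twins} this vector operation preserves $C$, so its $i$th component restricts to an operation on $B_i=\pr_i(C)$. By Lemma~\ref{lem:singleton}, the endomorphisms $x\mapsto x\cdot c$ and $x\mapsto c\cdot x$ are bijective for every $c\in C$. Hence, left and right multiplication by any element of $B_i$ permute $B_i$. In other words, $B_i$ is a quasigroup.

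We now use the classical Maltsev term of a quasigroup. Let $N=(\max_i|A_i|)!$. Let $x\backslash y$ be the result of multiplying $y$ from the left by $x$ a total of $N-1$ times, and $y/x$ the result of doing so from the right. These operations are composed from $\cdot$, so they preserve $C$. On each $B_i$ they give the unique solutions $z$ of $x\cdot z=y$ and $z\cdot x=y$, respectively. Put
\[
m(x,y,z)=\bigl(x/(y\backslash y)\bigr)\cdot(y\backslash z).
\]
On $B_i$ we have $m(x,y,y)=x$ by the definition of $/$. Moreover, $x\cdot(x\backslash x)=x$ gives $x/(x\backslash x)=x$, so $m(x,x,z)=x\cdot(x\backslash z)=z$. Thus the components of $m$ are Maltsev operations on the sets $B_i$, and they preserve $Q=\pr_I(C)$.

For $i\in I$, let $h_i:A_i\to B_i$ fix the elements of $B_i$ and send all others to $b[i]$. A tuple in $C$ is mapped to its own projection. A tuple in $R\setminus C$ has its $i$th entry outside $B_i$ for every $i\in I$, so it is mapped to $\pr_I(b)$. In both cases the image lies in $Q$. The tuple $a$ is mapped to $\pr_I(a)$, which is not in $Q$ by Lemma~\ref{lem:rigid}.
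\end{proof}

\subsection{Upper Bounds Based on Taylor Embeddings}
\label{sec:kernel}
The main result is now a matter of combining the lemmas.

\begin{theorem}\label{thm:embedding}
For every finite domain $D$ there are a finite set $E\supseteq D$ and a Maltsev operation $m$ on $E$ such that the following holds for all $r$. If $R\subseteq D^r$ is Taylor and preserved by $\cube_r$, then $R=\hat R\cap D^r$ for a relation $\hat R\subseteq E^r$ preserved by $m$.
\end{theorem}

\begin{proof}
Let $a$ be missing from $R$, and take $g$ and $R'$ from Lemma~\ref{lem:reduce}. By Lemmas~\ref{lem:component} and~\ref{lem:maltsev}, the pair $(R',g(a))$ has a separator of size at most $|D|$. Composing its maps $h_i$ with $g_i$ gives a separator for $(R,a)$ of the same size. Now apply Lemma~\ref{lem:sep} with $q=|D|$.
\end{proof}

Since $E$ depends only on $D$, Theorem~\ref{thm:lw} shows that even the infinite language of all such relations over $D$ has linear non-redundancy. For finite languages we get the following kernel. Note that $\Gamma$ itself is not assumed to be Taylor.

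\begin{theorem}\label{thm:kernel}
Let $\Gamma$ be a finite language of arity at most $r$. Then $\Gamma$ has a Taylor embedding preserved by $\cube_r$ if and only if it has a Maltsev embedding over a finite domain. In that case $\CSP(\Gamma)$ has a kernel with $O(n)$ constraints.
\end{theorem}

\begin{proof}
Let $\hat\Gamma$ be a Taylor embedding preserved by $\cube_r$. By Lemma~\ref{lem:cube} it is preserved by $\cube_s$ for all $s\leq r$. Theorem~\ref{thm:embedding} then gives a Maltsev embedding of $\hat\Gamma$ over a finite domain, and this is also an embedding of $\Gamma$. Conversely, a Maltsev operation is a Taylor operation, so a Maltsev embedding over a finite domain is a Taylor embedding~\cite{MM}. It is preserved by $\cube_r$ by Lemma~\ref{lem:cube}. The kernel comes from Theorem~\ref{thm:lw}.
\end{proof}

\section{Kernels of Polynomial Size}
\label{sec:poly}
A Taylor embedding which is only preserved by cube operations of smaller dimension still gives a non-trivial kernel. As with the degree extensions of~\cite{LW}, we regard a tuple of variables as a single variable.

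\begin{theorem}\label{thm:poly}
Let $\Gamma$ be a finite language of arity at most $r$ with a Taylor embedding preserved by $\cube_s$, where $s\geq2$. Then $\CSP(\Gamma)$ has a kernel with $O(n^{\lceil r/s\rceil})$ constraints.
\end{theorem}

\begin{proof}
Let $\hat\Gamma$ be the embedding, $E$ its domain, and $c=\lceil r/s\rceil$. Pad each $\hat R$ to arity $sc$ with unconstrained coordinates. It remains Taylor and preserved by $\cube_s$. Group the coordinates into $s$ blocks of $c$, and regard the result as an $s$-ary relation $\check R$ over $E^c$. A product of WNUs of the same arity is a WNU, and an $s$-cube over $E^c$ is also an $s$-cube over $E$. So $\check R$ is Taylor and preserved by $\cube_s$. By Theorem~\ref{thm:embedding}, the relations $\check R$ have a common Maltsev embedding over a finite domain.

Given an instance with variable set $V$, pad each constraint with arbitrary variables and read it as an $\check R$-constraint on the variable set $V^c$. Theorem~\ref{thm:lw} selects $O(n^c)$ of these constraints which imply the rest. Every assignment $V\to D$ induces an assignment $V^c\to E^c$, and it satisfies an original constraint if and only if the induced assignment satisfies the translated one. The selected original constraints therefore have the same solutions as the input.
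\end{proof}

\begin{example}
For kernels which only delete constraints and keep the solutions, the exponent cannot be replaced by $r/s$. Let $Y=\{000,011,101,110,111\}$ and
\[
L=\{((y_1,u),(y_2,u),(y_3,u),y)\mid y\in Y,\ u\in\{0,1\}\}.
\]
Let $a\in L$ be the all-zero tuple and $R=L\setminus\{a\}$. Then $R$ is a $4$-ary Taylor relation, since it is closed under bitwise disjunction. Every tuple missing from $L$ has an elementary separator, so a cube violating $R$ must have $t_\emptyset=a$. In a $3$-cube two coordinates share a direction $j$, and $t_{\{j\}}$ agrees with $a$ in both. No tuple of $R$ does so, and hence $\cube_3$ preserves $R$.

Now consider the $k^3$ constraints $R(\alpha_{i,z},\beta_{j,z},\gamma_{i+j,z},\zeta_{i,j})$, for $i,j,z\in\mathbb Z_k$, on $4k^2$ variables. Given $(i_0,j_0,z_0)$, let the bits $y_1,y_2,y_3,u$ indicate $i\neq i_0$, $j\neq j_0$, $i+j\neq i_0+j_0$ and $z\neq z_0$, respectively. This defines an assignment which violates only the constraint $(i_0,j_0,z_0)$. Thus $\NRD(\{R\},n)=\Omega(n^{3/2})$, while $r/s=4/3$.
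\end{example}

\section{Partial Cube Operations and Lower Bounds}
\label{sec:lower}
It remains to show that the condition in Theorem~\ref{thm:embedding} is the right one. Section~\ref{sec:bounds} derives lower bounds from a violating cube, and Section~\ref{sec:dich} states the resulting dichotomies and shows that they are tight.

\subsection{Lower Bounds}
\label{sec:bounds}
A violating $s$-cube lets a relation simulate a disjunction of $s$ bits while each coordinate depends on at most $s-1$ of them. This method is due to~\cite{BG,Richness} and needs no Taylor hypothesis. We prove the two forms which we use.

\begin{lemma}\label{lem:nrd}
If $s\geq2$ and $\cube_s$ does not preserve $R$, then $\NRD(\{R\},n)=\Omega(n^{s/(s-1)})$.
\end{lemma}

\begin{proof}
Let $R$ have arity $r$, and let $(t_J)$ be a violating $s$-cube with directions $\delta$. For $x\in[N]^s$ and $i\in[r]$, let $v_i(x)$ be a variable indexed by $i$ and by $(x_j)_{j\neq\delta(i)}$. This gives $rN^{s-1}$ variables. Impose $R(v_1(x),\ldots,v_r(x))$ for every $x\in[N]^s$.

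Given $y\in[N]^s$, let $J(x)=\{j\mid x_j\neq y_j\}$ and assign $t_{J(x)}[i]$ to $v_i(x)$. This is well defined, since $t_J[i]$ does not depend on whether $\delta(i)\in J$. The constraint of $x$ receives the tuple $t_{J(x)}$, so it is violated exactly when $x=y$. We thus have $N^s$ distinct constraints which form a non-redundant instance.
\end{proof}

\begin{lemma}\label{lem:kernellb}
Let $\Gamma$ be a finite language whose polymorphisms are all projections, and let $s\geq2$. If $\cube_s$ does not preserve $\Gamma$, then $\CSP(\Gamma)$ has no kernel with $O(n^{s/(s-1)-\varepsilon})$ constraints for any $\varepsilon>0$, unless NP $\subseteq$ co-NP/poly.
\end{lemma}

\begin{proof}
Let $(t_J)$ be an $s$-cube with directions $\delta$ which violates an $r$-ary $R\in\Gamma$. We reduce from $(2s)$-SAT on $N$ variables. Let $P$ be the set of disjunctions of two literals, so that $|P|\leq4N^2$. By repeating literals we can write each clause as $p_1\vee\cdots\vee p_s$ with $p=(p_1,\ldots,p_s)\in P^s$.

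We keep the $N$ variables of the formula and restrict them to $\{0,1\}$. For $p\in P^s$ and $i\in[r]$ we introduce a variable $v_i(p)$, indexed by $i$ and by $(p_j)_{j\neq\delta(i)}$, and require that
\[
v_i(p)=t_J[i],\qquad\text{where }J=\{j\neq\delta(i)\mid p_j\text{ is true}\}.
\]
Each of these requirements is a non-empty relation over $D$ of arity at most $2s-1$. We implement it by a pp-definition over $\Gamma$ with $O(1)$ new variables, and remove equalities by identifying variables. For each clause $p$ we then add $R(v_1(p),\ldots,v_r(p))$.

Every truth assignment extends to an assignment meeting the requirements. In any such extension, the constraint of $p$ receives $t_J$ with $J=\{j\mid p_j\text{ is true}\}$, so it holds exactly when the clause does. The reduction is therefore correct, and it produces $n=O(N^{2(s-1)})$ variables. A kernel as in the statement leaves $O(N^{2s-2(s-1)\varepsilon})$ constraints. After unused variables are discarded, each can be written with $O(\log N)$ bits. Theorem~\ref{thm:dm} with $k=2s$ completes the proof.
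\end{proof}

\subsection{The Dichotomy Theorems}
\label{sec:dich}
We first state the dichotomy for non-redundancy, which is unconditional. It applies in particular to every finite core whose CSP is not NP-hard.

\begin{theorem}\label{thm:nrd}
Let $r\geq2$, and let $\Gamma$ be a finite language of Taylor relations of arity at most $r$. The following are equivalent.
\begin{enumerate}
\item The operation $\cube_r$ preserves $\Gamma$.
\item $\Gamma$ has a Maltsev embedding over a finite domain.
\item $\Gamma$ has a Maltsev embedding.
\item $\NRD(\Gamma,n)=O(n)$.
\end{enumerate}
If they fail, then $\NRD(\Gamma,n)=\Omega(n^{r/(r-1)})$.
\end{theorem}

\begin{proof}
The first statement implies the second by Theorem~\ref{thm:kernel}, since $\Gamma$ is a Taylor embedding of itself. The second implies the third, and the third implies the first by Lemma~\ref{lem:cube}. The second implies the fourth by Theorem~\ref{thm:lw}. If the first fails, then Lemma~\ref{lem:nrd} gives the lower bound, and so the fourth fails.
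\end{proof}

This also determines how far Taylor embeddings reach in the linear case. Suppose that we kernelize an arbitrary finite $\Gamma$ by deleting constraints which are redundant in a Taylor embedding $\hat\Gamma$. If $\NRD(\hat\Gamma,n)=o(n^{r/(r-1)})$, then $\hat\Gamma$, and hence $\Gamma$, already has a Maltsev embedding over a finite domain.

For kernels we assume that all polymorphisms are projections, as is done for the lower bound in~\cite{LW}. We also allow relations such as 1-in-3, which are not Taylor but are known to be embeddable.

\begin{theorem}\label{thm:dichotomy}
Let $r\geq2$, and let $\Gamma$ be a finite language of arity at most $r$ whose polymorphisms are all projections. Assume that each relation of $\Gamma$ is Taylor or has a Maltsev embedding over a finite domain.
\begin{enumerate}
\item If $\cube_r$ preserves $\Gamma$, then $\Gamma$ has a Maltsev embedding over a finite domain, and $\CSP(\Gamma)$ has a kernel with $O(n)$ constraints.
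\item Otherwise $\Gamma$ has no Maltsev embedding. Moreover, unless NP $\subseteq$ co-NP/poly, $\CSP(\Gamma)$ has no kernel with $O(n^{r/(r-1)-\varepsilon})$ constraints for any $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case every relation has a Maltsev embedding over a finite domain, by assumption or by Theorem~\ref{thm:kernel}. Lemma~\ref{lem:sep} combines these into one embedding, and Theorem~\ref{thm:lw} gives the kernel. The second case follows from Lemmas~\ref{lem:cube} and~\ref{lem:kernellb}.
\end{proof}

The exponent $r/(r-1)$ cannot be raised in either theorem. For $r=2$ this is trivial. For $r\geq3$ we use a construction of Brakensiek et al.~\cite{Richness}.

\begin{example}
Let $D=\{0,1\}^{r-1}$, with two of its elements named $0$ and $1$. For $x\in\{0,1\}^r$, let $x^{-i}$ be $x$ without its $i$th bit, and let
\[
R_r=\{(x^{-1},\ldots,x^{-r})\mid x\in\{0,1\}^r,\ x\neq(0,\ldots,0)\}.
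\]
This relation is closed under bitwise disjunction, so it is Taylor. The tuples given by the indicator vectors of the sets $J\subseteq[r]$ form a violating $r$-cube.

Let $\Delta$ consist of the graphs of all maps $D\to D$ and the 1-in-3 relation on $\{0,1\}$. Every tuple missing from a relation of $\Delta$ has an elementary separator, or is separated by the equation $x+y+z=1$ modulo $3$. The 1-in-3 relation pp-defines all Boolean relations, and the graphs translate between elements of $D$ and bits. Hence all polymorphisms of $\Delta$ are projections, and $\Gamma=\Delta\cup\{R_r\}$ falls under the second case of Theorem~\ref{thm:dichotomy}.

We claim that $O(n^{r/(r-1)})$ constraints with the same solutions can be found in polynomial time. Theorem~\ref{thm:lw} reduces the $\Delta$-constraints to $O(n)$. Regard each variable as $r-1$ bits. A constraint $R_r(v_1,\ldots,v_r)$ divides the bit positions of its arguments into $r$ groups. It says that the bits in each group are equal and that some group has the value~$1$. The equalities from all constraints generate an equivalence relation on the $(r-1)n$ bits, and we greedily keep at most $(r-1)n$ constraints which generate it. Each constraint then amounts to a clause on an $r$-tuple of equivalence classes, and we keep one constraint for each such tuple. Let $T$ be the set of these tuples. A tuple without its $i$th entry is determined by $v_i$, so every projection of $T$ to $r-1$ coordinates has size at most $n$. The Loomis--Whitney inequality~\cite{LoomisWhitney} bounds $|T|^{r-1}$ by the product of these $r$ sizes, which gives $|T|\leq n^{r/(r-1)}$.
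\end{example}

\section{Concluding Remarks and Future Research}
\label{sec:conclusion}
For Taylor relations of any arity, a Maltsev embedding is necessary as well as sufficient for linear non-redundancy. Its existence is decided by one partial operation, and its absence costs a factor of order at least $n^{1/(r-1)}$. The same division holds for kernels of NP-hard languages built from such relations, when all polymorphisms are projections. Two problems remain.

\paragraph{Relations which are not Taylor.}
The Taylor hypothesis cannot simply be removed. The relation $\{111,222,012,120,201\}$ from~\cite{BCK} has no Maltsev embedding~\cite{Richness}, yet its non-redundancy is $O(n^{4/3})$~\cite{LDC}. By Lemma~\ref{lem:nrd} it is preserved by $\cube_3$. Thus both Theorem~\ref{thm:embedding} and the gap in Theorem~\ref{thm:nrd} fail for this relation, and a proof of the full conjecture needs lower bounds which do not come from cubes. Theorem~\ref{thm:kernel} does weaken what has to be constructed from linear non-redundancy: any Taylor embedding preserved by $\cube_r$ is enough.

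\paragraph{Intermediate dimensions.}
What is the largest non-redundancy of an $r$-ary Taylor relation preserved by $\cube_s$, when $2\leq s<r$? Already for $r=4$ and $s=3$, Section~\ref{sec:poly} only places the exponent between $3/2$ and $2$.

\end{document}
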